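\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[A martingale proof of the thin cylinder CLT]{A martingale proof of the central limit theorem for first-passage percolation across thin cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chatterjee and Dey that the first-passage time across $[0,n]\times[-h_n,h_n]^{d-1}$ is asymptotically Gaussian when the cylinder is thin. If the weights are revealed one layer at a time, the variance that remains at each step is nearly deterministic. The martingale central limit theorem then applies directly, with no approximation by an i.i.d.\ sum, no bound on higher central moments and no renormalization. The argument covers every $h_n=o(n^{1/(d+1)})$ and needs only a finite second moment.
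\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We first recall the model and the earlier work that bears on our proof.

\subsection{The model}
In the first-passage percolation model of Hammersley and Welsh~\cite{hw65}, the nearest neighbor edges $e$ of $\Z^d$, $d\ge2$, carry i.i.d.\ nonnegative weights $\omega_e$. We write $F$ for their distribution function and $\omega$ for a generic weight. The weight of a path is the sum of the weights of its edges, and the first-passage time $a(x,y)$ is the infimum of the weights of the paths from $x$ to $y$. Erasing a loop cannot increase the weight, so all paths will be self-avoiding.

\subsection{The time constant}
Let $\mathbf e_1=(1,0,\dots,0)$ and let $p_c(d)$ be the critical probability of bond percolation on $\Z^d$. If $\E[\omega]<\infty$, subadditivity shows that $\E[a(0,n\mathbf e_1)]/n$ converges to its infimum, the time constant. A theorem of Kesten~\cite[Theorem~6.1]{kes86} (see also \cite[Chapter~2]{adh17}) says that
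\begin{equation}\label{eq:kesten}
\inf_{n\ge1}\frac{\E[a(0,n\mathbf e_1)]}{n}>0
\qquad\text{whenever }\E[\omega]<\infty\text{ and }F(0)<p_c(d).
\end{equation}
This is the only fact about first-passage percolation that we use without proof.

\subsection{Limit theorems in cylinders}
For an integer $h\ge0$ there are three natural passage times along a cylinder of half-width $h$. The least weight of a path from $0$ to $n\mathbf e_1$ is called $a_n(h)$ if the path must stay in $\Z\times[-h,h]^{d-1}$, and $t_n(h)$ if it must stay in $[0,n]\times[-h,h]^{d-1}$. The least weight of a path in the latter box between the faces $x_1=0$ and $x_1=n$ is called $T_n(h)$. All intervals here are intervals of integers.

\begin{defn}
Let $\lambda$ be the minimum of the support of $F$. As in \cite{cd13}, a distribution $F$ on $[0,\infty)$ is \emph{admissible} if it is nondegenerate and $F(\lambda)<p_c(d)$. We say that a sequence of random variables $X_n$ \emph{satisfies the CLT} if
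\[
\frac{X_n-\E[X_n]}{\sqrt{\var(X_n)}}\Longrightarrow N(0,1)\qquad\text{as }n\to\infty.
\]
\end{defn}

Chatterjee and Dey~\cite{cd13} proved that $a_n(h_n)$, $t_n(h_n)$ and $T_n(h_n)$ satisfy the CLT if $F$ is admissible, $\E[\omega^p]<\infty$ for some $p>2$, and
\begin{equation}\label{eq:cd}
h_n=o(n^\alpha)\qquad\text{for some }\alpha<\frac1{d+1+2(d-1)/(p-2)}.
\end{equation}
For bounded $h_n$ they do not need $F(\lambda)<p_c(d)$. Cylinders of fixed width were also treated by Ahlberg~\cite{ahl15}, through a regenerative structure.

\subsection{Our results}
We give a simpler proof of the theorem of Chatterjee and Dey. It yields the following stronger statement.

\begin{theorem}\label{thm:main}
Let $F$ be admissible with $\E[\omega^2]<\infty$, and let $h_n$ be nonnegative integers with $h_n=o(n^{1/(d+1)})$. Then $a_n(h_n)$, $t_n(h_n)$ and $T_n(h_n)$ satisfy the CLT. For bounded $h_n$, this holds for every nondegenerate $F$ on $[0,\infty)$ with $\E[\omega^2]<\infty$.
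\end{theorem}

This range contains \eqref{eq:cd} for every $p$. For instance, with $d=2$ and three moments, \eqref{eq:cd} stops at the exponent $1/5$, while Theorem~\ref{thm:main} reaches $1/3$. We do not go beyond the exponent $1/(d+1)$, and we do not consider the results that \cite{cd13} obtains for wider cylinders under unproven hypotheses.

The idea is as follows. Let $T=T_n(h)$ have variance $\sigma^2$, and cut the cylinder at $x_1=j$. Up to an error of order $h$, the time $T$ is the time to cross the left part plus the time to cross the right part, and these two times are independent. So the conditional standard deviation of $T$, given the left part, is within $O(h)$ of a constant. When $h=o(\sigma)$, a short covariance computation turns this into concentration of the predictable quadratic variation of the Doob martingale of $T$. That is the main hypothesis of the martingale CLT. Finally $\sigma^2$ is at least of order $n/h^{d-1}$, so $h=o(\sigma)$ as soon as $h^{d+1}=o(n)$.

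\subsection{Comparison with earlier proofs}
The proof in \cite{cd13} replaces $T$ by a sum of i.i.d.\ block passage times and checks Lyapunov's condition. This calls for an upper bound on $p$th central moments, which comes from an $L^p$ version of the Efron--Stein inequality and an estimate on the length of geodesics. That bound does not match the lower bound on the variance, so the blocks are subdivided repeatedly, with Rosenthal's inequality at each level and with scales determined by a linear system. We know of no other proof for cylinders of growing width. Block decompositions and Lyapunov's condition are also the method of Dey and Krishnan~\cite{dkr21} for the monomer-dimer model on cylinders, and of Dey and Kim~\cite{dk26} for first-passage percolation on spread-out cycles. In our argument only one cut is made at a time, and the errors from different cuts are never added up.

Two ingredients come from \cite{cd13} and are proved again here. One is the joining of optimal paths inside a cross-section (Lemma~\ref{lem:cut}), which we use conditionally on the left part. The other is the lower bound on the variance (Lemma~\ref{lem:var}). Our proof of it is a shortened form of theirs, which is in turn related to Newman and Piza~\cite{np95}.

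The covariance computation in Lemma~\ref{lem:qv} is adapted from Sethuraman and Varadhan~\cite{sv05}, who used it to replace the blocking proof of Dobrushin's CLT for non-homogeneous Markov chains. Doob martingales were used in first-passage percolation by Kesten~\cite{kes93} to prove concentration. The martingale CLT was applied by Kesten and Zhang~\cite{kz97} to the critical planar model, and by Damron and Lam~\cite{dl25} to logarithmic subgraphs of $\Z^2$. Gaining moments by taking the cheapest of several disjoint paths, as in Lemma~\ref{lem:inc}, is a device of Cox and Durrett~\cite{cd81}. It is needed only to go beyond \eqref{eq:cd}.

\subsection{Structure of the paper}
Section~\ref{sec:gen} states the result for general cross-sections and deduces Theorem~\ref{thm:main}. Section~\ref{sec:cut} bounds the cost of a cut and Section~\ref{sec:var} bounds the variance from below. Section~\ref{sec:proof} contains the martingale argument.

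\section{Generalization}\label{sec:gen}

Let $G$ be a finite connected graph with a marked vertex $o$. In the product graph $\Z\times G$, the \emph{layer} $\{j\}\times G$ is a copy of $G$, and each vertex $(j,u)$ is also joined to $(j+1,u)$. Give the edges i.i.d.\ weights with distribution $F$. Let $a_n(G)$ and $t_n(G)$ be the first-passage times from $(0,o)$ to $(n,o)$ in $\Z\times G$ and in $[0,n]\times G$ respectively. Let $T_n(G)$ be the first-passage time from layer $0$ to layer $n$ in $[0,n]\times G$.

If $G$ is a single vertex, all three times are sums of $n$ i.i.d.\ weights and the classical CLT applies. We therefore assume from now on that cross-sections have at least one edge.

\begin{theorem}\label{thm:gen}
Let $F$ be a nondegenerate distribution on $[0,\infty)$ with $\E[\omega^p]<\infty$ for some $p\ge2$, and fix an integer $r\ge1$. For each $n$, let $G_n$ be a finite connected graph with a marked vertex, $k_n$ edges, diameter $D_n$, and all degrees at least $r-1$. Suppose that
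\begin{equation}\label{eq:thin}
D_n^2k_n=o(n)\qquad\text{and}\qquad k_n=O\bigl(n^{1-2/(rp)}\bigr),
\end{equation}
and that one of the following holds:
\begin{enumerate}[\upshape A.]
\item the sequence $k_n$ is bounded (in which case \eqref{eq:thin} is automatic);
\item for some fixed $d\ge2$, every $G_n$ is a subgraph of $\Z^{d-1}$ and $F$ is admissible.
\end{enumerate}
Then $a_n(G_n)$, $t_n(G_n)$ and $T_n(G_n)$ satisfy the CLT.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The classical CLT takes care of the indices with $h_n=0$, so let $h_n\ge1$ and $G_n=[-h_n,h_n]^{d-1}$. All degrees are at least $d-1$, so we may take $r=d$ and $p=2$. Since $D_n=O(h_n)$ and $k_n=O(h_n^{d-1})$,
\[
D_n^2k_n=O(h_n^{d+1})=o(n)\qquad\text{and}\qquad k_n=O\bigl(n^{(d-1)/(d+1)}\bigr)=O\bigl(n^{1-1/d}\bigr).
\]
Case B gives the first assertion and case A the second.
\end{proof}

The choice $r=1$ is always allowed, and it already gives the general form of the theorem of Chatterjee and Dey \cite[Section~2]{cd13}. They assume $p>2$ and consider two cases. In the first, $G_n$ is a fixed graph, which falls under A. In the second, B holds, $k_n=O(D_n^\theta)$ for some $\theta\ge1$, and $D_n=o(n^\alpha)$ with $1/\alpha>2+\theta p/(p-2)$. Then $(2+\theta)\alpha<1$ and $\theta\alpha<1-2/p$, so \eqref{eq:thin} holds with $r=1$.

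For the rest of the paper we work under the hypotheses of Theorem~\ref{thm:gen}. We drop the index $n$ and write $G,k,D$ for $G_n,k_n,D_n$ and $a,t,T$ for the three passage times. Each of these times is at most the weight of the straight path, and so is square integrable. Put
\[
\sigma^2:=\var(T)\qquad\text{and}\qquad K:=D\sqrt{\E[\omega^2]}.
\]
Since $D\ge1$, we have $K\ge\E[\omega]$.

\section{Estimates for a single cut}\label{sec:cut}

For $i<j$, an \emph{$(i,j)$-crossing} is a path from layer $i$ to layer $j$ all of whose other vertices lie strictly between these layers. An $(i,i)$-crossing is a single vertex of layer $i$. Let $T_{i,j}$ be the least weight of an $(i,j)$-crossing, and let $\gamma_{i,j}$ be the first crossing that attains it in some fixed order. Neither depends on the weights inside layers $i$ and $j$.

Every path from layer $i$ to layer $j$ contains an $(i,j)$-crossing: stop it at its first visit to layer $j$, and keep the part from its last visit to layer $i$ onwards. Hence $T=T_{0,n}\le a\le t$. Also, for $i\le j\le l$, an $(i,l)$-crossing contains an $(i,j)$-crossing and a $(j,l)$-crossing, and these share no edge. Therefore
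\begin{equation}\label{eq:super}
T_{i,l}\ge T_{i,j}+T_{j,l}.
\end{equation}

For $0\le j\le n$, let $\cF_j$ be generated by the weights of the edges of $[0,j]\times G$ \emph{other than those inside layer $j$}. Then $\cF_0$ is trivial, $T_{0,j}$ and $\gamma_{0,j}$ are $\cF_j$-measurable, and $T_{j,n}$ is independent of $\cF_j$.

\begin{lemma}\label{lem:cut}
For $0\le j\le n$,
\begin{equation}\label{eq:cut}
T=T_{0,j}+T_{j,n}+R_j,\qquad\text{where }R_j\ge0\text{ and }\E[R_j^2\mid\cF_j]\le K^2.
\end{equation}
Moreover, $\|a-T\|_2\le\|t-T\|_2\le2K$.
\end{lemma}

\begin{proof}
By \eqref{eq:super}, $R_j\ge0$. Fix in advance a path with at most $D$ edges between each pair of vertices of $G$. Use these to link the end of $\gamma_{0,j}$ to the start of $\gamma_{j,n}$ inside layer $j$. This produces a path from layer $0$ to layer $n$, so $R_j$ is at most the weight of the link. Now condition on all weights except those inside layer $j$. The link is then determined, while its weights still have distribution $F$. By Minkowski's inequality, the conditional second moment of its weight is at most $K^2$. We have conditioned on a $\sigma$-field containing $\cF_j$, so \eqref{eq:cut} follows.

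For the last assertion, link the ends of $\gamma_{0,n}$ to $(0,o)$ and $(n,o)$ inside layers $0$ and $n$, and argue in the same way with at most $2D$ edges.
\end{proof}

\section{Lower bound for the variance}\label{sec:var}

We bound the variance of $t$ from below through its covariance with the sum of all the weights.

\begin{lemma}\label{lem:var}
There is a constant $c>0$, not depending on $n$, such that $\var(t)\ge cn/k$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the first optimal path for $t$ in some fixed order, and let $\omega'\sim F$ be independent of all the weights. Put $g(x):=\E[(x-\omega')_+^2]$. For an edge $e$ of $[0,n]\times G$, let $t^e$ be the value of $t$ when $\omega_e$ is replaced by $\omega'$. The path $\gamma$ is still available after this replacement, so $t-t^e\ge(\omega_e-\omega')\ind\{e\in\gamma\}$. Exchanging $\omega_e$ with $\omega'$ preserves the joint law and exchanges $t$ with $t^e$. Thus
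\begin{align*}
\cov(t,\omega_e)&=\tfrac12\E[(t-t^e)(\omega_e-\omega')]\\
&=\E[(t-t^e)(\omega_e-\omega')_+]\ \ge\ \E[g(\omega_e)\ind\{e\in\gamma\}].
\end{align*}
Let $W$ be the sum of the weights in $[0,n]\times G$, and let $\hat t$ be defined like $t$ but with the i.i.d.\ weights $g(\omega_e)$. Summing over $e$ gives
\[
\cov(t,W)\ge\E\Bigl[\sum_{e\in\gamma}g(\omega_e)\Bigr]\ge\E[\hat t\,].
\]

We claim that $\E[\hat t\,]\ge c_0n$, with $c_0>0$ independent of $n$. The new weights have mean $\var(\omega)<\infty$. Since $g(x)=0$ exactly when $x\le\lambda$, they vanish with probability $F(\lambda)$. In case B, restricting paths to the cylinder can only increase the passage time, so the claim follows from \eqref{eq:kesten} for the new weights. In case A, let $m$ bound the number of vertices of every $G_n$. A path from layer $0$ to layer $n$ uses one of the at most $m$ edges between each two consecutive layers. So we may take for $c_0$ the mean of the minimum of $m$ independent copies of $g(\omega)$. This is positive because nondegeneracy gives $F(\lambda)<1$.

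As $G$ has at most $k+1$ vertices, $[0,n]\times G$ has at most $(n+1)k+n(k+1)\le4nk$ edges. By the Cauchy--Schwarz inequality,
\[
\var(t)\ge\frac{\cov(t,W)^2}{\var(W)}\ge\frac{c_0^2}{4\var(\omega)}\cdot\frac nk.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:gen}}\label{sec:proof}

We use the classical martingale CLT of Brown~\cite{br71}, in its form for arrays \cite[Theorem~35.12]{bil95}.

\begin{theorem}\label{thm:mclt}
For each $n$, let $\xi_{n,1},\dots,\xi_{n,n}$ be square integrable martingale differences with respect to a filtration $(\cF_{n,j})_{0\le j\le n}$. Suppose that $\sum_j\E[\xi_{n,j}^2\mid\cF_{n,j-1}]\to1$ in probability, and that $\sum_j\E[\xi_{n,j}^2\ind\{|\xi_{n,j}|\ge\eps\}]\to0$ for every $\eps>0$. Then $\sum_j\xi_{n,j}\Longrightarrow N(0,1)$.
\end{theorem}

It will be applied to $\xi_{n,j}=\Delta_j/\sigma$, where
\[
\Delta_j:=\E[T\mid\cF_j]-\E[T\mid\cF_{j-1}],\qquad\text{so that}\quad T-\E[T]=\sum_{j=1}^n\Delta_j.
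\]

\subsection{Reduction to the side-to-side time}
Lemmas~\ref{lem:cut} and~\ref{lem:var} give $\sigma\ge\sqrt{cn/k}-2K$, and $K=o(\sqrt{n/k})$ by the first condition in \eqref{eq:thin}. Hence $\sigma^2\ge cn/(2k)$ for large $n$. Using both conditions in \eqref{eq:thin}, we obtain
\begin{equation}\label{eq:scales}
K=o(\sigma)\qquad\text{and}\qquad n=O(\sigma^{rp}).
\end{equation}
If $X$ is $a$ or $t$, Lemma~\ref{lem:cut} now shows that
\[
\bigl\|(X-\E[X])-(T-\E[T])\bigr\|_2\le2K=o(\sigma),
\]
and in particular $\var(X)/\sigma^2\to1$. By Slutsky's theorem, the CLT for $T$ implies the CLT for $a$ and $t$.

\subsection{The conditional variances}
Let $v_j:=\E[\Delta_j^2\mid\cF_{j-1}]$ and $Q:=v_1+\dots+v_n$, so that $\E[Q]=\sigma^2$. The next lemma is the main step.

\begin{lemma}\label{lem:qv}
$\var(Q)\le8K(\sigma+K)\,\sigma^2$.
\end{lemma}

\begin{proof}
Let $V_j:=\var(T\mid\cF_j)$ and $s_j:=\sqrt{\var(T_{j,n})}$. In \eqref{eq:cut}, the term $T_{0,j}$ is $\cF_j$-measurable and the term $T_{j,n}$ is independent of $\cF_j$. The triangle inequality for conditional standard deviations therefore gives
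\[
\bigl|\sqrt{V_j}-s_j\bigr|\le K\qquad\text{almost surely}.
\]
So $b_j^2\le V_j\le(b_j+2K)^2$ for the constant $b_j:=(s_j-K)_+$. Here $b_j\le\sigma$, because $b_j^2\le\E[V_j]\le\sigma^2$. It follows that
\begin{equation}\label{eq:osc}
|V_j-\E[V_j]|\le(b_j+2K)^2-b_j^2\le4K(\sigma+K).
\end{equation}

By orthogonality of martingale differences, $V_j=\E[\sum_{i>j}v_i\mid\cF_j]$. In particular $0\le v_j\le V_{j-1}$, so each $v_j$ is bounded. Since $v_j$ is measurable with respect to both $\cF_{j-1}$ and $\cF_j$,
\[
\var(Q)=\sum_{j=1}^n\cov\Bigl(v_j,\ \sum_{i\ge j}v_i+\sum_{i>j}v_i\Bigr)=\sum_{j=1}^n\cov(v_j,\,V_{j-1}+V_j).
\]
By \eqref{eq:osc} and $v_j\ge0$, the $j$th term is at most $8K(\sigma+K)\E[v_j]$. The lemma follows because $\sum_j\E[v_j]=\sigma^2$.
\end{proof}

\subsection{The increments}
Let $Z_1,\dots,Z_r$ be independent, where $Z_1\sim F$ and each of the others is a sum of two independent weights. Put $\eta:=\min_iZ_i$. (For $r=1$, this is just one edge weight.) Since $\eta^r\le Z_1\cdots Z_r$,
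\begin{equation}\label{eq:eta}
\E[\eta^{rp}]\le\prod_{i=1}^r\E[Z_i^p]<\infty.
\end{equation}

\begin{lemma}\label{lem:inc}
For $1\le j\le n$ we have $|\Delta_j|\le\eta_j+2K$, where $\eta_j$ has the law of $\eta$.
\end{lemma}

\begin{proof}
From the end of $\gamma_{0,j-1}$ there are $r$ edge-disjoint routes to layer $j$: go straight ahead, or first step to one of $r-1$ neighbors inside layer $j-1$ and then go straight ahead. Choose the neighbors by a fixed rule, and let $\eta_j$ be the weight of the cheapest route. The routes are determined by $\cF_{j-1}$, but none of their edges is among those that generate $\cF_{j-1}$. So, given $\cF_{j-1}$, the variable $\eta_j$ has the law of $\eta$. Together with \eqref{eq:super}, the construction gives $0\le T_{0,j}-T_{0,j-1}\le\eta_j$. By \eqref{eq:cut},
\[
U_j:=T_{0,j}-T_{0,j-1}+\E[R_j\mid\cF_j]\qquad\text{satisfies}\qquad0\le U_j\le\eta_j+K,
\]
and $\E[T\mid\cF_j]=U_j+T_{0,j-1}+\E[T_{j,n}]$. The last two terms are $\cF_{j-1}$-measurable, so $\Delta_j=U_j-\E[U_j\mid\cF_{j-1}]$. Therefore $-\E[\eta]-K\le\Delta_j\le\eta_j+K$. This proves the lemma, as $\E[\eta]\le\E[\omega]\le K$.
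\end{proof}

\subsection{Completing the proof}
By Lemma~\ref{lem:qv} and \eqref{eq:scales},
\[
\E\Bigl[\Bigl(\frac Q{\sigma^2}-1\Bigr)^2\Bigr]\le\frac{8K}{\sigma}\Bigl(1+\frac K\sigma\Bigr)\longrightarrow0,
\]
which gives the first hypothesis of Theorem~\ref{thm:mclt}.

For the second, fix $\eps>0$ and take $n$ so large that $4K\le\eps\sigma$. If $|\Delta_j|\ge\eps\sigma$, then Lemma~\ref{lem:inc} gives $\eta_j\ge\eps\sigma/2\ge2K$, and hence $|\Delta_j|\le2\eta_j$. Since $rp\ge2$,
\begin{align*}
\frac1{\sigma^2}\sum_{j=1}^n\E\bigl[\Delta_j^2\ind\{|\Delta_j|\ge\eps\sigma\}\bigr]
&\le\frac{4n}{\sigma^2}\E\bigl[\eta^2\ind\{\eta\ge\eps\sigma/2\}\bigr]\\
&\le4\Bigl(\frac2\eps\Bigr)^{rp-2}\frac n{\sigma^{rp}}\E\bigl[\eta^{rp}\ind\{\eta\ge\eps\sigma/2\}\bigr].
\end{align*}
By \eqref{eq:scales}, the ratio $n/\sigma^{rp}$ stays bounded and $\sigma\to\infty$. The law of $\eta$ does not depend on $n$, so the last expectation tends to zero by \eqref{eq:eta} and dominated convergence. Theorem~\ref{thm:mclt} now gives $(T-\E[T])/\sigma\Longrightarrow N(0,1)$, and Theorem~\ref{thm:gen} is proved.\qed

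\end{document}
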